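\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{maintheorem}{Main theorem}
\newtheorem*{notations}{Notations}
\numberwithin{equation}{section}
\def\B{{\mathbb B}}
\def\S{{\mathbb S}}
\def\D{{\mathbb D}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\E{{\mathbb E}}
\def\BB{{\mathcal B}}
\def\HH{{\mathcal H}}
\def\OO{{\mathcal O}}
\def\nn{{\mathbf n}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sharp exceptional sets for wild Bloch functions in $\C^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charpentier, Espoullier and Zarouf showed that the dilates of a generic little Bloch function on the ball or the polydisc approximate every measurable function almost everywhere. We extend this to strictly pseudoconvex domains, characterise the non-decreasing weights for which it holds in the weighted Bloch space, and find exactly the Hausdorff measures that can replace Lebesgue measure. Without weight, the critical gauge in the ball is $t^{2N-1}\log\log(1/t)$. In strictly pseudoconvex domains the approximation also holds almost everywhere on every $C^{1,1}$ curve of the boundary. In the ball of $\C^N$, $N\geq2$, no Bloch function has this property for all $C^{1,\alpha}$ curves, $\alpha<1$.
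\end{abstract}

\maketitle

\section{Introduction and statements of the results}

The aim of this paper is to decide which weighted Bloch spaces contain functions with wild boundary behaviour, and how small the set of points escaping this behaviour can be.

We consider two situations. In the first, $D\subset\C^N$ is a bounded strictly pseudoconvex domain with $C^2$ boundary, for instance the unit ball $\B_N$. Then $S=\partial D$, $d=2N-1$, and $\nn(\zeta)$ is the inner unit normal. In the second, $D=\D^N$, $S=\T^N$, $d=N$ and $\nn(\zeta)=-\zeta$. We write $m$ for the normalised surface measure on $S$ and $\delta(z)=\dist(z,\partial D)$. After a dilation, we assume $\delta\leq1$.

A \emph{weight} is a non-decreasing function $\omega:(0,1]\to(0,\infty)$ with $\inf\omega(t)/t>0$. The last condition only excludes spaces reduced to the constants. The space $\BB_\omega(D)$ consists of the holomorphic functions for which $\|f\|_\omega$ is finite. In the two situations this norm is, respectively,
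\[
|f(z_0)|+\sup_{z\in D}\frac{\delta(z)|\nabla f(z)|}{\omega(\delta(z))}
\qquad\text{and}\qquad
|f(0)|+\sup_{z\in\D^N}\sum_{i=1}^N\frac{(1-|z_i|)|\partial_if(z)|}{\omega(1-|z_i|)},
\]
where $z_0\in D$ is fixed. The little space $\BB_{0,\omega}(D)$ is the closure of the set $\OO(\overline D)$ of functions holomorphic near $\overline D$. In the ball and the polydisc it is the closure of the polynomials, and $\omega\equiv1$ gives the usual spaces $\BB$ and $\BB_0$, with equivalent norms. We set
\[
\omega_*(t)=t\inf_{s\leq t}\frac{\omega(s)}s,\qquad
\Omega(t)=2+\int_t^1\frac{\omega_*(s)^2}{s}\,ds .
\]
Thus $\omega_*=\omega$ whenever $\omega(t)/t$ is non-increasing.

\medskip

Bloch functions in the ball without finite radial limits were constructed by Ryll and Wojtaszczyk \cite{RW} and by Ullrich \cite{U}. Bayart \cite{Ba} obtained functions with universal radial limits in growth spaces. Charpentier, Espoullier and Zarouf \cite{CEZ} proved that, for $D=\B_N$ or $\D^N$ and any sequence $r_n\to1$ in $(0,1)$, a residual set of functions $f\in\BB_0(D)$ has the following property.
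\begin{itemize}
\item[$(\mathcal Q)$] For every measurable $\vp$ on $S$ there is $(n_k)_k$ such that $f(r_{n_k}(\zeta-w)+w)\to\vp(\zeta)$ for all $w\in D$ and $m$-a.e. $\zeta\in S$.
\end{itemize}
They extended this to $\BB_{0,\omega}(\D^N)$ for regular weights with $\int_0^1\omega(t)^2\,dt/t=\infty$, and asked whether the same is true in the ball \cite[Section 4.1]{CEZ}. In the disc, the underlying approximation theorem is due to Limani \cite[Theorem 2.1]{L}. For regular weights the integral condition is known to be necessary, see Doubtsov \cite{Do}.

We shall work with a pointwise property. For $\zeta\in S$, let
\[
V_t(\zeta)=\{z\in D:\ \delta(z)\geq t^2,\ |z-\zeta|\leq t^{1/3}\}.
\]
For small $t$ this set contains $\zeta+t\nn(\zeta)$. In the ball and the polydisc it also contains $(1-t)(\zeta-w)+w$, for $w\in D$ fixed and $t$ small. Given $(r_n)_n$ and $Z\subset S$, we call $f$ \emph{wild off $Z$} if, for every sequence $(\vp_k)_k$ in $C(S)$, there are $n_1<n_2<\cdots$ such that
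\[
\sup\{|f(z)-\vp_k(\zeta)|:\ z\in V_{1-r_{n_k}}(\zeta)\}\longrightarrow0
\quad\text{for every }\zeta\in S\setminus Z .
\]
By Lusin's theorem, such an $f$ approximates every $\mu$-measurable function $\mu$-a.e., for each finite Borel measure $\mu$ with $\mu(Z)=0$.

Let $\HH^h$ denote the Hausdorff measure with gauge $h$, where $h$ is positive and non-decreasing and $h(0^+)=0$. All curves are assumed to have a non-vanishing derivative.

\begin{maintheorem}
Let $\omega$ be a weight and $h$ a gauge, and consider the condition
\begin{equation}\label{gauge}
\liminf_{t\to0}\frac{h(t)}{t^d\log\Omega(t)}=0 .
\end{equation}
\begin{enumerate}
\item Assume that $\Omega$ is unbounded and that \eqref{gauge} holds. Let $\mu$ be a finite positive Borel measure on $S$. There is a $G_\delta$ set $Z\subset S$ with $\HH^h(Z)=\mu(Z)=0$ such that, for every sequence $r_n\to1$ in $(0,1)$, the functions wild off $Z$ form a residual subset of $\BB_{0,\omega}(D)$. In the strictly pseudoconvex case, $Z$ moreover meets every $C^{1,1}$ curve of $S$ in a set of zero length.
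\item Assume that \eqref{gauge} fails. Then no $f\in\BB_\omega(D)$ has the following property: for every $c\in\C$ there are $\tau_k\to0^+$ such that $f(\zeta+\tau_k\nn(\zeta))\to c$ for $\HH^h$-a.e. $\zeta\in S$.
\item Let $N\geq2$ and $f\in\BB(\B_N)$. There is a curve in $\partial\B_N$, of class $C^{1,\alpha}$ for all $\alpha<1$, with a subset of positive length at each point $\zeta$ of which $\inf_{0<r<1}\re f(r\zeta)>-\infty$.
\end{enumerate}
\end{maintheorem}

For $\omega\equiv1$ the critical gauge is $t^d\log\log(1/t)$. Assertion (3) shows that $C^{1,1}$ cannot be replaced in (1) by any $C^{1,\alpha}$, $\alpha<1$. We make no claim about curves in $\T^N$. The case $h(t)=t^d$ answers the question of \cite{CEZ}, and removes the regularity assumption on the weight.

\begin{cor}
Let $D=\B_N$ or $\D^N$. The space $\BB_\omega(D)$ contains a function with property $(\mathcal Q)$ if and only if $\int_0^1\omega_*(t)^2\,dt/t=\infty$. In that case, quasi-all functions in $\BB_{0,\omega}(D)$ have this property.
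\end{cor}

The gauge $t\log\log(1/t)$ has appeared before in a maximum principle for Bloch functions in the disc, derived by Samotij \cite{Sa} from a theorem of Dahlberg. The proof of (2) adapts the entropy arguments of Khrushchev \cite{Kh}; see also \cite[Section 2.4]{L}. The different roles of transversal and complex tangential curves are familiar from the work of Nagel and Rudin \cite{NR} on bounded functions.

\medskip

We now describe the proof of (1). As in \cite{CEZ}, Baire's theorem reduces it to simultaneous approximation. The approximants of \cite{CEZ,L} are compositions with inner functions based on those of Aleksandrov, Anderson and Nicolau \cite{AAN}. We use instead a martingale of pluriharmonic functions with values in $(0,1)$, started at a small constant $q$. It ends below $q/2$ outside a set of measure $O(q)$, while its Bloch seminorm is exponentially small in $1/q$. This leaves enough room to exponentiate. The increments are sums of peak functions over a net, as in L{\o}w's construction of inner functions \cite{Lo}, and the link between Bloch functions and martingales is classical \cite{Ma}. To control all $C^{1,1}$ curves at once, we combine an entropy estimate with Dudley's chaining method \cite{Du}.

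Section 2 contains the simultaneous approximation lemma. Assertion (1) is deduced in Section 3, and Section 4 proves (2) and (3).

\begin{notations}{\rm
The constants $c,C>0$, and those implied by $\lesssim$ and $\asymp$, may depend on $D$, $\omega$ and $\mu$. Other dependences are stated or shown by a subscript. By the maximum principle, replacing $\omega$ by $\omega_*$ gives an equivalent norm. Also $\omega_*(t)=\inf_{\lambda\leq1}\omega(\lambda t)/\lambda$ is non-decreasing. We therefore assume from now on that
\[
\omega=\omega_*,\qquad\omega(1)=1 .
\]
Then $W(t):=\omega(t)/t$ is continuous and non-increasing.}
\end{notations}

\section{Simultaneous approximation in weighted Bloch spaces}

In this section $\Omega$ is unbounded. Our goal is the following lemma.

\begin{lemma}\label{SA}
Let $h$ be any positive function satisfying \eqref{gauge}, and let $\mu$ be a finite positive Borel measure on $S$. There are open sets $U_j\subset S$ and numbers $\tau_j\to0^+$ such that:
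\begin{enumerate}[(i)]
\item $\mu(U_j)\lesssim2^{-j}$, and $U_j$ is covered by $O(2^{-j}/h(\tau_j))$ sets of diameter at most $\tau_j$;
\item for every $\vp\in C(S)$ and $\ve>0$, there are $f_j\in\OO(\overline D)$ with
\[
\|f_j\|_\omega\to0\quad\text{and}\quad\limsup_{j\to\infty}\ \sup_{S\setminus U_j}|f_j-\vp|\leq\ve;
\]
\item in the strictly pseudoconvex case, almost every point of each $C^{1,1}$ curve of $S$ belongs to only finitely many $U_j$.
\end{enumerate}
\end{lemma}

The domain $D$ is strictly pseudoconvex until Subsection \ref{poly}.

\subsection{Peak functions}

Forn{\ae}ss's embedding theorem \cite{F} gives a holomorphic embedding $\Psi$ of a neighbourhood of $\overline D$ into some $\C^{N'}$, and a bounded strongly convex domain $D'$ with $C^2$ boundary, such that $\Psi(D)\subset D'$, $\Psi(S)\subset\partial D'$, and $\Psi$ is transversal to $\partial D'$. Let $\nu(x)$ be the outer unit normal to $D'$ at $\Psi(x)$, and put
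\[
\Phi(z,x)=\langle\Psi(x)-\Psi(z),\nu(x)\rangle,\qquad z\in\overline D,\ x\in S.
\]
In the ball, simply take $\Phi(z,x)=1-\langle z,x\rangle$. We have
\begin{equation}\label{Phi}
\begin{gathered}
\re\Phi(z,x)\gtrsim\delta(z)+|z-x|^2,\\
|\Phi(z,x)-\Phi(z,y)-\Phi(y,x)|\lesssim|z-y|\,|x-y| .
\end{gathered}
\end{equation}
The first estimate follows from strong convexity and transversality. The expression in the second equals $\langle\Psi(y)-\Psi(z),\nu(x)-\nu(y)\rangle$. Hence $|\Phi|$ is a quasi-distance on $S$. Its balls of radius $t\leq1$ have measure $\asymp t^N$, because $\re\Phi(\zeta,x)\asymp|\zeta-x|^2$ on $S$ and $\im\Phi(\cdot,x)$ is a coordinate on $S$ near $x$.

For $0<t\leq1$, let $X_t\subset S$ be a maximal set such that $|\Phi(x,y)|\geq t$ for all distinct $x,y\in X_t$. For $x\in X_t$, define
\[
\psi_x=\Big(1+\frac{\Phi(\cdot,x)}t\Big)^{-N-2}\in\OO(\overline D),\qquad
b_x=\Big|1+\frac{\Phi(\cdot,x)}t\Big|^{-1}.
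\]
Each $\zeta\in S$ satisfies $|\Phi(\zeta,x)|\lesssim t$ for some $x\in X_t$, and $|\Phi(\zeta,x)|\leq2^jt$ for $O(2^{jN})$ points $x\in X_t$. Therefore, on $\overline D$,
\begin{equation}\label{sum}
\sum_{x\in X_t}b_x^{N+1}\lesssim1,\qquad
\sum_{x\in X_t}|\nabla\psi_x|\lesssim\frac1t\Big(1+\frac\delta t\Big)^{-2},\qquad
\sum_{x\in X_t}|\psi_x(z_0)|\lesssim t .
\end{equation}
Here the first bound passes from $S$ to $\overline D$ by subharmonicity, and the others follow from it and \eqref{Phi}.

For $\zeta,\zeta'\in S$, set
\[
\varrho_t(\zeta,\zeta')=\frac{|\Phi(\zeta,\zeta')|+|\Phi(\zeta',\zeta)|}t+\frac{|\zeta-\zeta'|}{\sqrt t}.
\]
By \eqref{Phi}, we have $1+\varrho_t(\zeta,x)\asymp1/b_x(\zeta)$ and $|\Phi(\zeta',x)-\Phi(\zeta,x)|\lesssim t\varrho_t(\zeta,\zeta')/b_x(\zeta)$. Consequently, if $\varrho_t(\zeta,\zeta')\leq1$, then
\begin{equation}\label{lip}
b_x(\zeta')\asymp b_x(\zeta),\qquad
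|\psi_x(\zeta')-\psi_x(\zeta)|\lesssim\varrho_t(\zeta,\zeta')\,b_x(\zeta)^{N+2}.
\end{equation}

Since $\Omega$ is unbounded, so is $W$. Let $t_k$, $k\geq0$, be the largest solution of $W(t_k)=4^k$. The monotonicity of $\omega$ and $W$ gives
\begin{equation}\label{scales}
t_{k+1}\leq t_k/4,\qquad
\Omega(t_{k+1})-\Omega(t_k)=\int_{t_{k+1}}^{t_k}W(s)^2s\,ds\leq8\,\omega(t_k)^2 .
\end{equation}
We write $X_k$, $\psi_{k,x}$ and $\varrho_k$ for the objects at scale $t_k$. Note that $\varrho_{k+1}\geq2\varrho_k$.

\subsection{A pluriharmonic martingale}\label{mart}

Fix $q\in(0,1/4]$, $\eta>0$ and $k_0\geq1$, and put $a_k=\eta\,\omega(t_k)$. Let $\xi_{k,x}$ be independent random variables, uniformly distributed on $\T$. Define $u_{k_0}=q$ and
\[
u_{k+1}=u_k+a_k\re\sum_{x\in X_k}\xi_{k,x}\,p_k(x)\,\psi_{k,x},\qquad p_k=u_k(1-u_k).
\]
Let $\E_k$ be the conditional expectation given the $\xi_{i,x}$ with $i<k$. Clearly $\E_ku_{k+1}=u_k$.

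\begin{lemma}\label{step}
There is $\eta_0\in(0,1)$, depending only on $D$, such that for $\eta\leq\eta_0$ the following hold on $S$, for every outcome and every $k\geq k_0$:
\begin{enumerate}[(a)]
\item $0<u_k<1$ and $|u_{k+1}-u_k|\leq p_k/2$;
\item $p_k(x)b_x(\zeta)\lesssim p_k(\zeta)$ for $x\in X_k$;
\item $|u_{k+1}(\zeta')-u_{k+1}(\zeta)|\leq2p_{k+1}(\zeta)\varrho_k(\zeta,\zeta')$;
\item $\E_k(u_{k+1}-u_k)^2\gtrsim a_k^2p_k^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\varrho=\varrho_k(\zeta,\zeta')$. Assume inductively that $0<u_k<1$ and $|u_k(\zeta')-u_k(\zeta)|\leq p_k(\zeta)\varrho$ for all $\zeta,\zeta'$. This is clear for $k=k_0$. Then
\begin{equation}\label{temp}
p_k(\zeta')\leq(1+\varrho)\,p_k(\zeta),
\end{equation}
which gives (b). By \eqref{sum}, the increment $\Delta=u_{k+1}-u_k$ satisfies $|\Delta|\leq Ca_kp_k$. For small $\eta_0$, this gives (a), $0<u_{k+1}<1$ and $p_{k+1}\geq(1-Ca_k)p_k$. Next,
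\[
|\Delta(\zeta')-\Delta(\zeta)|\leq Ca_kp_k(\zeta)\varrho .
\]
For $\varrho\leq1$ this follows from \eqref{lip}, (b) and \eqref{sum}. For $\varrho>1$ it follows from $|\Delta|\leq Ca_kp_k$ and \eqref{temp}. We obtain (c) as soon as $(1+C\eta_0)/(1-C\eta_0)\leq2$. Since $2\varrho_k\leq\varrho_{k+1}$, the induction continues.

Finally, $\E_k\Delta(\zeta)^2=\frac12a_k^2\sum_xp_k(x)^2|\psi_{k,x}(\zeta)|^2$. Keeping one term with $|\Phi(\zeta,x)|\lesssim t_k$ and using \eqref{temp} gives (d).
\end{proof}

Assume $\eta\leq\eta_0$. For a small constant $c_1\in(0,1)$, put $\lambda_{k_0}=\sqrt q$, $\lambda_{k+1}=(1+c_1a_k^2)\lambda_k$, and
\[
\theta_k(u)=\frac{u+\lambda_k\sqrt p}{\sqrt q},\qquad L_k(u)=\log(1+\theta_k(u)),\qquad\text{where }p=u(1-u).
\]
Set also
\[
A_1=\frac{p}{\sqrt q\,(1+\theta_k)},\qquad A_2=\frac{\lambda_k\sqrt p}{\sqrt q\,(1+\theta_k)},\qquad w=A_1+A_2\leq1 .
\]
Since $(\sqrt p)''=-\frac14p^{-3/2}$, we have $pL_k'=A_1+(\frac12-u)A_2$ and $-p^2L_k''=\frac14A_2+(pL_k')^2$. Hence
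\begin{equation}\label{L}
p|L_k'|\leq w,\qquad A_2+w^2\lesssim-p^2L_k''\leq2w,\qquad L_{k+1}-L_k\leq c_1a_k^2A_2 .
\end{equation}
The quantities $p,A_1,A_2$ change by bounded factors when $u$ moves by at most $p/2$, or when $k$ is replaced by $k+1$. Let $w_k(\zeta)$ be the value of $w$ at $u=u_k(\zeta)$. Taylor's formula and Lemma \ref{step} give $\E_k\sqrt{p_{k+1}}\leq(1-ca_k^2)\sqrt{p_k}$ and $\E_kL_{k+1}(u_{k+1})\leq L_{k+1}(u_k)-ca_k^2(A_2+w_k^2)$. We can thus fix $c_1$, depending only on $D$, so that
\begin{equation}\label{drift}
\E_k\theta_{k+1}(u_{k+1})\leq\theta_k(u_k),\qquad
\E_kL_{k+1}(u_{k+1})\leq L_k(u_k)-c_2a_k^2w_k^2
\end{equation}
on $S$, for some constant $c_2>0$.

Let $k_1$ be the first index with $\lambda_{k_1}\geq q^{-1/2}$. It is not random, it is finite by \eqref{scales}, and
\begin{equation}\label{ends}
\sum_{k_0\leq k<k_1}a_k^2\lesssim\log\frac1q,\qquad
\theta_{k_0}(q)\leq2\sqrt q,\qquad
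\theta_{k_1}(u)\gtrsim_c\frac1{\sqrt q}\ \text{ if }u\geq cq .
\end{equation}
Our exceptional set will be
\[
U=\{\zeta\in S:\ u_{k_1}(\zeta)>q/2\}.
\]

\begin{lemma}\label{cover}
With probability at least $1/2$, we have $\mu(U)\lesssim q$, and for each $\tau\leq t_{k_1-1}$ the set $U$ is covered by $O(q\tau^{-d})$ sets of diameter at most $\tau$.
\end{lemma}

\begin{proof}
If $|\zeta-\zeta'|\leq t_{k_1-1}$, then $\varrho_{k_1-1}(\zeta,\zeta')\lesssim1$. By Lemma \ref{step}(c), the $\tau$-neighbourhood of $U$ in $S$ therefore lies in $U'=\{u_{k_1}>cq\}$. By \eqref{drift} and \eqref{ends}, each point of $S$ belongs to $U'$ with probability $O(q)$. So $(m+\mu)(U')\lesssim q$ with probability at least $1/2$. A maximal $\tau/2$-separated subset of $U$ then has $O(q\tau^{-d})$ points.
\end{proof}

\subsection{The exceptional set on curves}

For a $C^{1,1}$ curve $\gamma:[0,1]\to S$, the function $\langle(\Psi\circ\gamma)',\nu\circ\gamma\rangle$ is Lipschitz and purely imaginary. We write it as $iv_\gamma'$, with $v_\gamma(0)=0$. The zeros of $v_\gamma'$ are the points where $\gamma$ is complex tangential.

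For an integer $R\geq1$, let $\Gamma_R$ be the family of curves such that $|\gamma'|\leq R$, $\operatorname{Lip}(\gamma')\leq R$ and $|\gamma(s)-\gamma(s')|\geq|s-s'|/R$, and which are of one of the following types. The number $\ell$ depends on a scale $t\in(0,1)$.
\begin{itemize}
\item Type I: $|\Phi(\gamma(s),\gamma(s'))|\geq|s-s'|/R$ for all $s,s'$. We put $E(\gamma)=[0,1]$ and $\ell=t$.
\item Type II: $v_\gamma'$ has a zero. We put $E(\gamma)=\{v_\gamma'=0\}$ and $\ell=\sqrt t$.
\end{itemize}
Since $\Phi(\gamma(s),\gamma(s'))=i(s'-s)v_\gamma'(s')+O(|s-s'|^2)$, every $C^{1,1}$ curve is covered by countably many sets $\gamma(E(\gamma))$, where the $\gamma\in\bigcup_R\Gamma_R$ are reparametrised subarcs.

We call the components $I$ of $[0,1]\setminus E(\gamma)$ \emph{gaps}. A gap is \emph{long} if $|I|>\sqrt t$. Let $E_t(\gamma)$ be the complement in $[0,1]$ of the long gaps, and let
\[
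\beta_t(\gamma)=t^{1/10}+\sqrt t\sum_I\log\Big(1+\frac{|I|^2}t\Big).
\]
As $y\log(1+y^{-2})\lesssim\min(\sqrt y,1/y)$ and $t_{k+1}\leq t_k/4$, we have
\begin{equation}\label{beta}
\sum_k\beta_{t_k}(\gamma)\lesssim1+\sum_I|I|\leq2 .
\end{equation}

Let $\gamma\in\Gamma_R$ and $x\in X_t$, and let $s_0$ minimise $|\Phi(\gamma(s),x)|$. Then $|\Phi(\gamma(s),x)|\gtrsim|\Phi(\gamma(s),\gamma(s_0))|$. The latter is $\gtrsim_R|s-s_0|$ in type I, and $\gtrsim_R|s-s_0|^2$ in type II. Thus $\int_0^1b_x(\gamma(s))^{N+1}ds\lesssim_R\ell$. By the Cauchy--Schwarz inequality and \eqref{sum}, every measurable $g\geq0$ satisfies
\begin{equation}\label{schur}
\sum_{x\in X_t}\Big(\int_0^1g(s)\,b_x(\gamma(s))^{N+1}ds\Big)^2\lesssim_R\ell\int_0^1g(s)^2ds .
\end{equation}

We say that $\gamma_1$ and $\gamma_2$ are \emph{$(\ve,\kappa)$-close} if, after removing from $[0,1]$ a set of measure at most $\kappa$, the sets $E_t(\gamma_1)$ and $E_t(\gamma_2)$ coincide and $\varrho_t(\gamma_1(s),\gamma_2(s))\leq\ve$ on them.

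\begin{lemma}\label{entropy}
Let $\beta\geq t^{1/10}$ and $\ve,\kappa\in(0,1/2]$. The curves of a given type in $\Gamma_R$ with $\beta_t(\gamma)\leq2\beta$ can be divided into at most
\[
\exp\Big(C_R\,\frac{\beta}{\ell\ve}\log\frac1\kappa\Big)
\]
classes, any two curves in the same class being $(\ve,\kappa)$-close.
\end{lemma}

\begin{proof}
Constants in this proof depend on $R$. It suffices to obtain $\varrho_t\lesssim\ve$, since $\ve$ can then be replaced by $c\ve$. Put $\sigma=\sqrt{\ve t}$ in type I and $\sigma=\sqrt\ve\,t^{1/3}$ in type II. Record the values of $\gamma$ and $v_\gamma$, with precision $\ve t$, on a grid in $[0,1]$ of mesh $\asymp\sigma$. In both types, the logarithm of the number of possible records is
\[
\lesssim\frac1\sigma\log\frac2{\ve t}\lesssim\frac{t^{1/10}}{\ell\ve}.
\]
By linear interpolation, two curves with the same record satisfy $|\gamma_1-\gamma_2|\lesssim\sigma^2$. This settles type I.

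In type II, write $\hat\gamma_j=\Psi\circ\gamma_j$ and $\nu_j=\nu\circ\gamma_j$. The function $\Phi(\gamma_1,\gamma_2)+i(v_{\gamma_1}-v_{\gamma_2})$ is $O(\ve t)$ on the grid, and its derivative is
\[
\langle\hat\gamma_1',\nu_1-\nu_2\rangle+\langle\hat\gamma_2-\hat\gamma_1,\nu_2'\rangle=O(\sigma^2).
\]
Since $\sigma^3\leq\ve t$, the function is $O(\ve t)$ everywhere. Also $\sigma^2\leq\ve\sqrt t$. Thus $\varrho_t(\gamma_1,\gamma_2)\lesssim\ve$ wherever $|v_{\gamma_1}-v_{\gamma_2}|\leq3\ve t$. It remains to encode $v_\gamma$ on $E_t(\gamma)$.

Let $M=\beta/\sqrt t\geq1$, so that $\sum_I\log(1+|I|^2/t)\leq2M$. There are $O(M)$ long gaps. The Lipschitz function $v_\gamma'$ vanishes at an endpoint of each gap $I$, so $\int_I|v_\gamma'|\lesssim|I|^2$. Summing over the other gaps gives $\int_{E_t(\gamma)}|v_\gamma'|\lesssim Mt$. Hence, with $J=\lceil CM/\ve\rceil$, there are points $0=s_0\leq\dots\leq s_J=1$ such that each $(s_{j-1},s_j)$ is either the interior of a long gap, or a subset of $E_t(\gamma)$ on which $v_\gamma$ oscillates by at most $\ve t$. We add three items to the record.
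\begin{itemize}
\item The indices of the long gaps. There are at most $2^J$ possibilities.
\item The non-decreasing sequence $\lfloor Js_j/\kappa\rfloor$. There are at most $(C/\kappa)^J$ possibilities.
\item The integers $y_j=\lfloor v_\gamma(s_j)/(\ve t)\rfloor$. Here $y_0=0$ and
\[
\sum_j\log(2+|y_j-y_{j-1}|)\lesssim J+\sum_{I\text{ long}}\log\Big(1+\frac{|I|^2}{\ve t}\Big)\lesssim J .
\]
The number of $e\in\mathbb Z^J$ with $\sum_j\log(2+|e_j|)\leq CJ$ is at most $\exp(2CJ)\big(\sum_{n\in\mathbb Z}(2+|n|)^{-2}\big)^J$. So there are at most $\exp(C'J)$ possibilities.
\end{itemize}
Take two curves with the same record, and remove the closed intervals between their corresponding points $s_j$. These have total length at most $\kappa$. Every remaining point lies in the interval with the same index for both curves. If that interval is not a long gap, then $|v_{\gamma_1}-v_{\gamma_2}|\leq3\ve t$ at the point.
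\end{proof}

\begin{lemma}\label{curves}
With probability $1-O(q\log(1/q))$, we have, for all $R$ and all $\gamma\in\Gamma_R$,
\[
|\{s\in E(\gamma):\ \gamma(s)\in U\}|\lesssim_R\sqrt q+\sum_{k_0\leq k<k_1}\beta_{t_k}(\gamma).
\]
\end{lemma}

\begin{proof}
Fix $k$, put $t=t_k$, and condition on the $\xi_{i,x}$ with $i<k$. Let
\[
F(\gamma)=\int_{E_t(\gamma)}L_{k+1}(u_{k+1}(\gamma(s)))\,ds,\qquad Y(\gamma)=F(\gamma)-\E_kF(\gamma).
\]
Fix $R$, a type, and numbers $\beta\geq t^{1/10}$ and $\vartheta\geq q$. Let $\mathcal F$ be the family of curves of this type in $\Gamma_R$ with
\[
\beta_t(\gamma)\leq2\beta,\qquad\vartheta(\gamma):=q+\int_{E_t(\gamma)}w_k(\gamma(s))^2ds\leq2\vartheta .
\]

The derivative of $L_{k+1}(u_{k+1}(\zeta))$ with respect to $\arg\xi_{k,x}$ is
\[
g_x(\zeta)=a_kp_k(x)\,L_{k+1}'(u_{k+1}(\zeta))\re\big(i\xi_{k,x}\psi_{k,x}(\zeta)\big).
\]
Suppose $\varrho_k(\zeta,\zeta')\leq\ve\leq1/4$. By \eqref{L}, \eqref{lip} and Lemma \ref{step}(a)--(c), for every outcome,
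\[
|g_x(\zeta)|\lesssim a_kw_k(\zeta)b_x(\zeta)^{N+1},\qquad
|g_x(\zeta')-g_x(\zeta)|\lesssim\ve a_kw_k(\zeta)b_x(\zeta)^{N+1}.
\]
We use McDiarmid's inequality \cite{Mc}: if a function of independent variables changes by at most $c_x$ when the variable of index $x$ changes, then it deviates from its mean by more than $y(\sum c_x^2)^{1/2}$ with probability at most $2e^{-2y^2}$. For $F(\gamma)$ with $\gamma\in\mathcal F$, \eqref{schur} gives $\sum c_x^2\lesssim_Ra_k^2\ell\vartheta$. For $F(\gamma_1)-F(\gamma_2)$, where $\gamma_1,\gamma_2\in\mathcal F$ are $(\ve,q\ve^2)$-close, it gives
\[
\sum_xc_x^2\lesssim_Ra_k^2\ell(\ve^2\vartheta+q\ve^2)\leq2\ve^2a_k^2\ell\vartheta .
\]
Here we used the first bound on $g_x$, with $w_k\leq1$, on the removed set.

Apply Lemma \ref{entropy} with $\ve=2^{-j}$ and $\kappa=q4^{-j}$, for $j\geq2$, and take successive common refinements. We get nested partitions of $\mathcal F$, the one of level $j$ having at most $e^{H_j}$ classes, where
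\[
H_j=C_R\,j2^j\,\frac\beta\ell\log\frac1q,\qquad C_R\geq R .
\]
Choose a representative in each class. Apply McDiarmid's inequality, with $y=\sqrt{H_j}$, to each representative of level $j=2$, and to the difference between each representative of level $j>2$ and that of its parent class. All these estimates hold outside an event of probability at most $\sum_j2e^{-H_j}\lesssim q^{R\beta/\ell}$. The values of $Y$ at the representatives of the classes containing $\gamma$ tend to $Y(\gamma)$, by uniform continuity of $L_{k+1}(u_{k+1})$. Summing along this chain, we obtain
\begin{equation}\label{chain}
\sup_{\mathcal F}|Y|\lesssim_Ra_k\sqrt{\ell\vartheta}\sum_{j\geq2}2^{-j}\sqrt{H_j}\lesssim_Ra_k\sqrt{\vartheta\beta\log(1/q)} .
\end{equation}

We do this for both types, all $R$, all $\beta=2^it^{1/10}$ with $i\geq0$, and the $O(\log(1/q))$ values $\vartheta=2^{i'}q\leq2$ with $i'\geq0$. Each curve belongs to such a family with $\beta\leq\beta_t(\gamma)$ and $\vartheta\leq\vartheta(\gamma)$. So \eqref{chain} implies
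\begin{equation}\label{Y}
Y(\gamma)\leq c_2a_k^2\vartheta(\gamma)+C_R'\beta_t(\gamma)\log(1/q)\quad\text{for all $R$ and all }\gamma\in\Gamma_R .
\end{equation}
This is a closed condition on the variables $\xi$. Since $\beta/\ell\geq2^it_k^{-2/5}$ and $t_k\leq4^{-k}$, the probability that it fails for some $k$ is
\[
\lesssim\log\frac1q\sum_{R,i,k}q^{R2^it_k^{-2/5}}\lesssim q\log\frac1q .
\]

When \eqref{Y} holds, the term containing $w_k^2$ is cancelled by the one in \eqref{drift}, and
\[
\int_{E_{t_k}(\gamma)}\big(L_{k+1}(u_{k+1})-L_k(u_k)\big)\circ\gamma\,ds\leq c_2qa_k^2+C_R'\beta_{t_k}(\gamma)\log\frac1q .
\]
The sets $E_{t_k}(\gamma)$ decrease and contain $E(\gamma)$, and $L_k\geq0$. Summing and using \eqref{ends}, we get
\[
\int_{E(\gamma)}L_{k_1}(u_{k_1}(\gamma(s)))\,ds\lesssim_R\sqrt q+\Big(q+\sum_{k_0\leq k<k_1}\beta_{t_k}(\gamma)\Big)\log\frac1q .
\]
By \eqref{ends} again, $L_{k_1}(u_{k_1})\gtrsim\log(1/q)$ on $U$. The lemma follows.
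\end{proof}

\subsection{Simultaneous approximation in strictly pseudoconvex domains}

\begin{proof}[Proof of Lemma \ref{SA} in the strictly pseudoconvex case]
We build the sets $U_j$ successively. At stage $j$, take $k_0$ larger than all indices used before. For a small $\tau=\tau_j\leq\min(2^{-j},t_{k_0})$, run the construction of Subsection \ref{mart} with
\[
q=q_j=\frac{j}{\log\Omega(\tau)},\qquad\eta=\eta_j=\Omega(\tau)^{-1/4}=e^{-j/(4q_j)} .
\]
If $t_{k_1-1}<\tau$, then \eqref{scales} and \eqref{ends} give
\[
\Omega(\tau)-\Omega(t_{k_0})\lesssim\eta^{-2}\log(1/q)\leq\Omega(\tau)^{1/2}\log\log\Omega(\tau),
\]
which is false for small $\tau$. By \eqref{gauge}, we can therefore choose $\tau$ so that
\[
\tau\leq t_{k_1-1},\qquad\eta\leq\eta_0,\qquad q\leq4^{-j},\qquad q\,h(\tau)\tau^{-d}\leq2^{-j},
\]
and so that the event of Lemma \ref{curves} has probability greater than $1/2$. Fix an outcome for which the conclusions of Lemmas \ref{cover} and \ref{curves} both hold, and set $U_j=U$. Then (i) holds. Different stages use disjoint ranges of indices, so \eqref{beta} gives
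\[
\sum_j|\{s\in E(\gamma):\ \gamma(s)\in U_j\}|<\infty,\qquad\gamma\in\bigcup_R\Gamma_R .
\]
Assertion (iii) follows from the Borel--Cantelli lemma.

We turn to (ii). For a Lipschitz function $\chi:S\to[0,1]$, define at stage $j$
\[
G_\chi=\sum_{k_0\leq k<k_1}a_k\sum_{x\in X_k}\chi(x)\,\xi_{k,x}\,p_k(x)\,\psi_{k,x}\in\OO(\overline D).
\]
Thus $\re G_1=u_{k_1}-q$. By \eqref{sum} and \eqref{scales}, we have $|G_\chi(z_0)|\lesssim\eta$ and
\[
|\nabla G_\chi|\lesssim\eta\sum_{t_k\geq\delta}4^k+\eta\sum_{t_k<\delta}\frac{\omega(t_k)t_k}{\delta^2}\lesssim\eta\,W(\delta).
\]
So $\|G_\chi\|_\omega\lesssim\eta$. Since $|\zeta-x|\,b_x(\zeta)\lesssim\sqrt{t_k}$ for $x\in X_k$, we also have
\begin{equation}\label{comm}
|G_\chi-\chi G_1|\lesssim_\chi\sum_ka_k\sqrt{t_k}\lesssim\eta\quad\text{on }S .
\end{equation}
For large $j$, this gives $\re G_\chi\leq2$ on $S$, hence on $\overline D$.

Fix an integer $T\geq1$ and put $F_\chi=1-\exp(2TG_\chi/q)$. On $S\setminus U_j$ we have $\re G_1\leq-q/2$. Moreover $\eta_j/q_j\to0$. So \eqref{comm} shows that, uniformly on $S\setminus U_j$ as $j\to\infty$,
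\[
|F_\chi|\leq2+o(1),\qquad\text{and}\qquad|F_\chi-\chi|\leq e^{-T}+o(1)\ \text{ wherever }\chi\in\{0,1\}.
\]
Now let $\vp:S\to[0,1]$ be Lipschitz, and let $\chi_i=\min(1,(T\vp-i+1)^+)$ for $1\leq i\leq T$. Then $\vp=\frac1T\sum\chi_i$, and at each point at most one $\chi_i$ lies outside $\{0,1\}$. Thus $f_j=\frac1T\sum F_{\chi_i}$ satisfies
\[
\limsup_j\ \sup_{S\setminus U_j}|f_j-\vp|\leq e^{-T}+3/T .
\]
Also, for large $j$ and a constant $C$ independent of $j$,
\begin{equation}\label{size}
\sup_{\overline D}|f_j|\leq e^{C/q_j},\qquad\|f_j\|_\omega\leq\eta_je^{C/q_j}=e^{(C-j/4)/q_j}\longrightarrow0 .
\end{equation}
Linear combinations of such functions $\vp$ are dense in $C(S)$, and $T$ is arbitrary. This proves (ii), with functions $f_j$ satisfying \eqref{size} for some $C=C(\vp,\ve)$.
\end{proof}

\subsection{Simultaneous approximation in the polydisc}\label{poly}

As in \cite{CEZ}, we use products of functions of one variable.

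\begin{proof}[Proof of Lemma \ref{SA} for $\D^N$]
Apply the case already proved to the disc, with the function $h(t)/t^{N-1}$ and the sum of the $N$ marginals of $\mu$. Let $U_j'\subset\T$ be the resulting sets, and put
\[
U_j=\{\zeta\in\T^N:\ \zeta_i\in U_j'\text{ for some }i\}.
\]
If $I\subset\T$ has diameter at most $\tau_j$, then $I\times\T^{N-1}$ is covered by $O(\tau_j^{1-N})$ sets of diameter at most $\tau_j$. This gives (i).

By the Stone--Weierstrass theorem, it suffices to prove (ii) for $\vp(\zeta)=\prod_i\vp_i(\zeta_i)$. Let $f_{i,j}$ approximate $\vp_i$ off $U_j'$ closely enough and satisfy \eqref{size}. Then $f_j(z)=\prod_if_{i,j}(z_i)$ approximates $\vp$ off $U_j$, and $\|f_j\|_\omega\lesssim e^{(NC-j/4)/q_j}\to0$.
\end{proof}

\section{Wild Bloch functions with a small exceptional set}

\begin{proof}[Proof of assertion (1)]
Take the sets of Lemma \ref{SA}, and put
\[
K_j=S\setminus\bigcup_{i\geq j}U_i,\qquad Z=S\setminus\bigcup_jK_j=\limsup_jU_j .
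\]
The sets $K_j$ are compact and increasing. By (i) and (iii), $Z$ has all the required smallness properties.

Let $r_n\to1$. For $\vp\in C(S)$ and $j,l\geq1$, let $\mathcal U(\vp,j,l)$ be the set of $f\in\BB_{0,\omega}(D)$ such that, for some $n\geq l$,
\[
|f(z)-\vp(\zeta)|<1/j\quad\text{for all }\zeta\in K_j,\ z\in V_{1-r_n}(\zeta).
\]
For fixed $n$, these pairs $(\zeta,z)$ form a compact subset of $S\times D$. Hence $\mathcal U(\vp,j,l)$ is open.

Given $g\in\OO(\overline D)$, Lemma \ref{SA}(ii) applied to $\vp-g$ gives $f\in\OO(\overline D)$, arbitrarily close to $g$ in norm, with $|f-\vp|<1/(2j)$ on $K_j$. Since $f$ is uniformly continuous on $\overline D$, it belongs to $\mathcal U(\vp,j,l)$. So this set is dense.

Intersect these sets over all $j,l$ and over a countable dense set of functions $\vp$. Let $f$ lie in this residual intersection, and let $(\vp_k)_k$ be given. We can choose $n_1<n_2<\cdots$ such that $|f(z)-\vp_k(\zeta)|<2/k$ for $\zeta\in K_k$ and $z\in V_{1-r_{n_k}}(\zeta)$. Thus $f$ is wild off $Z$.
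\end{proof}

A $C^2$ submanifold of positive dimension is locally foliated by $C^2$ curves. In the strictly pseudoconvex case, Fubini's theorem shows that $Z$ is null in every such submanifold of $S$. This gives the following statement, in which $f$ is chosen before the submanifold.

\begin{cor}
Let $D$ be strictly pseudoconvex, let $\Omega$ be unbounded and let $r_n\to1$. Quasi-all $f\in\BB_{0,\omega}(D)$ have the following property. For every $C^2$ submanifold $M\subset S$ of positive dimension and every measurable function $\vp$ on $M$, there is $(n_k)_k$ such that
\[
f(\zeta+(1-r_{n_k})\nn(\zeta))\to\vp(\zeta)\quad\text{for almost every }\zeta\in M .
\]
In particular, in the ball, every slice function $\lambda\mapsto f(\lambda\zeta)$, $|\zeta|=1$, has universal radial limits.
\end{cor}

\section{Sharpness of the results}

Constants in this section may depend on the function under consideration.

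\subsection{The critical gauge}

Let $\Lambda=\log\Omega$, extended by $\log2$ for $t>1$. Since $\omega\leq1$, we have $0\leq-t\Lambda'(t)\leq1/2<\log2$. Hence $t\Lambda(t)$ is a gauge, $\Lambda(t/2)\asymp\Lambda(t)$, and $\int_0^t\Lambda\lesssim t\Lambda(t)$. We write $P[\,\cdot\,]$ for the Poisson integral in $\D$.

\begin{lemma}\label{disc}
Let $g\in\BB_\omega(\D)$, let $I\subset\T$ be a closed arc and let $r_k\to1$. Assume that $\sup_k|g(r_k\zeta)|<\infty$ for all $\zeta\in I\setminus Z$, where $Z$ is null for the gauge $t\Lambda(t)$. Then $\sup_r|g(r\zeta)|<\infty$ on a subset of $I$ of positive measure.
\end{lemma}

\begin{proof}
Green's formula gives
\[
\int_\T|g((1-t)\zeta)|^2dm(\zeta)\lesssim1+\int_t^1W(s)^2s\,ds\leq\Omega(t).
\]
If $\Omega$ is bounded, then $g\in H^2$ and we are done. Otherwise, define $\rho_j$, $j\geq1$, by $\Omega(\rho_j)=2^j$. The function $g_*=1+\sum_j4^{-j}|g((1-\rho_j)\,\cdot)|^2$ is integrable on $\T$. If $\rho_j\leq1-|z|\leq\rho_{j-1}$, then $|g(z)-g((1-\rho_j)z)|\lesssim\rho_jW(\rho_j)\leq1$. So $|g(z)|^2\lesssim4^jP[g_*](z)$, and therefore
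\begin{equation}\label{growth}
\log|g(z)|\leq C+\Lambda(1-|z|)+P[g_*](z),\qquad z\in\D .
\end{equation}

Cover $Z$ by open arcs $I_i$ with $\sum|I_i|\Lambda(|I_i|)$ so small that $\sum|I_i|<|I|$. Let $K_0$ be the support of the restriction of $m$ to $I\setminus\bigcup I_i$. By Baire's theorem, there is a closed arc $J$, whose interior meets $K_0$, such that the functions $g(r_k\,\cdot)$ are uniformly bounded on $K=K_0\cap J$. We have $m(K)>0$. Up to a null set, $\T\setminus K$ is the union of the arcs $I_i$, $\T\setminus I$ and $\T\setminus J$, and each of these is disjoint from $K$. Hence
\[
\Lambda_K:=\Lambda(\dist(\cdot,K))\,\mathbf 1_{\T\setminus K}\in L^1(\T).
\]

Let $\mathcal T=\{z\in\D:\dist(z,K)<2(1-|z|)\}$, so that $\partial\mathcal T\cap\T=K$. If $z\in\partial\mathcal T\cap\D$, then $\dist(\zeta,K)\asymp1-|z|$ on the arc $|\zeta-z|\leq\frac32(1-|z|)$. It follows that $\Lambda(1-|z|)\leq C_0P[\Lambda_K](z)$. By \eqref{growth} and the choice of $K$, the subharmonic function
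\[
\log|g(r_kz)|-P[g_*](r_kz)-C_0P[\Lambda_K](z)
\]
has upper limit at most $C$ at every point of $\partial\mathcal T$, with $C$ independent of $k$. Applying the maximum principle and letting $k\to\infty$, we get $\log|g|\leq C+P[g_*+C_0\Lambda_K]$ in $\mathcal T$. By Fatou's theorem, $g$ is radially bounded at almost every point of $K$.
\end{proof}

\begin{proof}[Proof of assertion (2)]
Suppose that $f$ has the stated property. Since \eqref{gauge} fails, $\HH^h$-null sets are null for the gauge $t^d\Lambda(t)$, and hence for $m$. Taking $c=0$, we get $\tau_k\to0$ and a set $Z$, null for $t^d\Lambda(t)$, outside which $\sup_k|f(\zeta+\tau_k\nn(\zeta))|<\infty$. It suffices to show that the Borel set
\[
\Sigma=\{\zeta\in S:\ \limsup_{t\to0}|f(\zeta+t\nn(\zeta))|<\infty\}
\]
has positive measure. Indeed, large constants then cannot be approximated $m$-a.e.

Let $\pi$ be a Lipschitz map from $S$ to $\mathbb R^{d-1}$ or $\T^{d-1}$. The image of a set of diameter $t$ has measure $O(t^{d-1})$. Integrating over $y$ the sums associated with coverings of $Z$, we see that $Z\cap\pi^{-1}(y)$ is null for the gauge $t\Lambda(t)$, for almost every $y$.

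In the polydisc, take $\pi(\zeta)=(\zeta_2/\zeta_1,\dots,\zeta_N/\zeta_1)$. Lemma \ref{disc} applies to $\lambda\mapsto f(\lambda\zeta)$ for almost every $\zeta$. So $m(\Sigma)>0$ by Fubini's theorem.

In the strictly pseudoconvex case, fix $x\in S$ and let $\pi$ be the orthogonal projection with kernel $\C\nn(x)$. Each complex line parallel to $\nn(x)$ and close to $x$ is transversal to $S$ near $x$. It contains a small Jordan domain $G\subset D$, whose $C^2$ boundary shares an arc with $S$, and on which $\delta\gtrsim\dist(\cdot,\partial G)$. By Kellogg's theorem, a conformal map $\Xi:\D\to G$ extends to a $C^1$ diffeomorphism of the closures. Thus $g=f\circ\Xi\in\BB_\omega(\D)$.

Let $\zeta=\Xi(\lambda)$ lie in the common arc. For small $t$, the points $\Xi((1-t)\lambda)$ and $\zeta+t\nn(\zeta)$ are joined by a segment of length $O(t)$ on which $\delta\gtrsim t$. So the values of $f$ at these points differ by $O(1)$. By Lemma \ref{disc}, $\Sigma$ has positive length on almost all of these lines. Again $m(\Sigma)>0$.
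\end{proof}

\subsection{The critical smoothness of curves}

The next lemma is classical, see \cite{ACP}. We derive it from the theorem of Lehto and Virtanen \cite{LV}: a normal function with a limit along a path ending at a point of $\T$ has the same radial limit there.

\begin{lemma}\label{path}
If $g\in\BB(\D)$ and $\re g$ is bounded below on a path ending at $1$, then $\re g$ is bounded below on $[0,1)$.
\end{lemma}

\begin{proof}
If not, choose $r_n\to1$ with $\re g(r_n)\leq-n$, and such that $l_n=\log\frac2{1-r_n}$ satisfies $l_{n+1}\geq2l_n$. The function $g_1(z)=\sum_nl_n^{-1}\log\frac2{1-r_nz}$ is Bloch. Its terms have positive real part and tend to $1$ as $z\to1$, so $\re g_1(z)\to+\infty$ as $z\to1$. Moreover $g_1(r_n)\leq n+1$. Thus the normal function $e^{-g-g_1}$ tends to $0$ along the path but not radially, a contradiction.
\end{proof}

\begin{proof}[Proof of assertion (3)]
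Let $\gamma_0(s)=(\cos s,\sin s,0,\dots,0)$ and $u_s(\lambda)=\re f(\lambda\gamma_0(s))$, for $s\in[0,1]$ and $\lambda\in\D$. We have $\langle\gamma_0',\gamma_0\rangle=0$. The standard bounds for the growth and the complex tangential derivatives of a Bloch function \cite[Chapter 3]{Z} give
\begin{equation}\label{tang}
|u_s(\lambda)|\lesssim\log\frac2{1-|\lambda|},\qquad|\partial_su_s(\lambda)|\lesssim(1-|\lambda|)^{-1/2}.
\end{equation}

Let $j_0$ be large. We claim that, for all $s$, all $j\geq j_0$ and $|\lambda|=1-2^{-j}$, there is a path from $\lambda$ to the circle $|z|=1-2^{-j-1}$ on which $u_s\geq u_s(\lambda)-2j^{-2}$, and which lies in the closure of the convex set
\[
G=\{z:\ |z|<1-2^{-j-1},\ |z-\lambda|<j^42^{-j}\}.
\]
Consider the component of $\{z\in G:u_s(z)>u_s(\lambda)-j^{-2}\}$ containing $\lambda$. If its closure meets the circle, the claim follows. Suppose it does not. We have $|u_s|\lesssim j$ on $G$. By comparison with a half-disc, the part of $\partial G$ where $|z-\lambda|=j^42^{-j}$ has harmonic measure $O(j^{-4})$ at $\lambda$. The maximum principle in the component then gives $j^{-2}\lesssim j^{-3}$, which is false for large $j$.

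Let $\mathcal I_j$ be the partition of $[0,1)$ into dyadic intervals of the largest length not exceeding $j^{-2}2^{-j/2}$. We define functions $\lambda_j(s)$ of modulus $1-2^{-j}$, constant on the intervals of $\mathcal I_j$, starting from $\lambda_{j_0}=1-2^{-j_0}$. On $I\in\mathcal I_j$, let $\lambda_{j+1}$ be the end of the path given by the claim, for the starting point $\lambda_j$ and for $s$ equal to the centre of $I$. By \eqref{tang}, for every $s\in I$ we have $u_s\geq u_s(\lambda_j)-Cj^{-2}$ on this path.

Put $v_j=\arg(\lambda_{j+1}/\lambda_j)=O(j^42^{-j})$ and $v=\sum_{j\geq j_0}v_j$. For each $s$, the successive paths form a path ending at $e^{iv(s)}$ on which $u_s$ is bounded below. By Lemma \ref{path},
\begin{equation}\label{below}
\inf_{0<r<1}\re f(re^{iv(s)}\gamma_0(s))>-\infty,\qquad s\in[0,1).
\end{equation}

Each $v_j$ is constant on the intervals of $\mathcal I_j$. Cutting it off near their endpoints, we obtain a smooth function $\tilde v_j$, equal to $v_j$ outside a set of measure $j^{-2}$, with
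\[
\|\tilde v_j^{(l)}\|_\infty\lesssim j^42^{-j}\big(j^42^{j/2}\big)^l,\qquad l=0,1,2 .
\]
Hence $\|\tilde v_j\|_{C^{1,\alpha}}\lesssim j^{12}2^{-j(1-\alpha)/2}$, and $\tilde v=\sum\tilde v_j$ belongs to $C^{1,\alpha}$ for all $\alpha<1$. The curve $\gamma=e^{i\tilde v}\gamma_0$ is injective and satisfies $|\gamma'|\geq1$. Finally, $\tilde v=v$ outside a set of measure at most $\sum_{j\geq j_0}j^{-2}<1$, so \eqref{below} completes the proof.
\end{proof}

\end{document}
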